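\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\Dom}{\mathrm{Dom}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Xfont}{\mathcal{X}}
\newcommand{\Yfont}{\mathcal{Y}}

\begin{document}

\title{Level sets of the resolvent norm by averaging\footnote{MSC2020 subject classification 47A10, 46B20, 47D06}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A short, self-contained proof is given of the theorem of Davies and Shargorodsky that the norm of a compact resolvent has no local maxima when the Banach space or its dual is complex strictly convex. It rests on one identity, which expresses the first two terms of the Neumann series as an average of resolvents over a circle. The same method gives a common proof of their two theorems on co-dimension one, with no use of Landau--Kolmogorov inequalities. Short verifications of their examples are also included.
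\end{abstract}

\section{Introduction}

Let $A$ be a closed densely defined operator in a complex Banach space, with resolvent set $\rho(A)$ and resolvent $R(\lambda)=(A-\lambda I)^{-1}$. Its $\varepsilon$--pseudospectrum is obtained by adding to the spectrum the points at which $\|R(\lambda)\|>1/\varepsilon$. This set jumps as $\varepsilon$ varies if some level set
\[
\{\lambda\in\rho(A):\ \|R(\lambda)\|=M\}
\]
has an interior point, so one would like to know when such points can be excluded.

Globevnik \cite{G2} excluded them for bounded operators on complex uniformly convex spaces, and Shargorodsky \cite{S3} did so for semigroup generators on these spaces. B\"ogli and Siegl \cite{BS} recovered both results by showing that, on such a space, a locally constant value of the resolvent norm must be its global minimum. Interior points do occur for bounded operators on other spaces, and for unbounded operators on Hilbert space \cite{S2}.

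For operators with compact resolvent, Davies and Shargorodsky showed that complex \emph{strict} convexity of the space or of its dual is enough \cite[Theorem~2.2]{DS}. Their proof uses the maximum principle to make the resolvent norm locally constant, and then a lemma of Globevnik and Vidav \cite[Lemma~1.1]{GV} on analytic functions of constant norm. The dual case is handled through the spectral theory of the adjoint $A^*$, which need not be densely defined. Another proof, which avoids the maximum principle and gives growth estimates, is due to Cornean, Garde and Jensen \cite{CGJ} (see also \cite{CGJK}). It expands $R(\lambda)^*R(\lambda)$ and is confined to Hilbert spaces.

Here we prove the full theorem from the Neumann series and the existence of a norming functional. The point is that, with $T=R(0)$, the operator $T+\alpha T^2$ is an average of nearby resolvents for every small $\alpha$; see \eqref{average}. This identity replaces both the maximum principle and the Globevnik--Vidav lemma. The dual case follows by composing it with one functional, so neither $A^*$ nor Schauder's theorem is needed.

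The resulting inequality \eqref{disc} is a form of the Globevnik--Vidav lemma and is not claimed as new. It is related to the strong maximum modulus theorem of Thorp and Whitley \cite{TW} and to Harris's treatment of that theorem by Schwarz's lemma \cite{H}. Integration against $1+\cos t$ is the classical device behind Carath\'eodory's coefficient inequality. The way in which compactness enters is taken from \cite{DS}.

The saving is larger in co-dimension one. Theorems~3.2 and~3.3 of \cite{DS} have separate seven-part proofs, which involve renorming the space and, for semigroups, inequalities of Kolmogorov--Kallman--Rota type. We prove them together, and the semigroup hypothesis is weakened to $\inf\|R(\lambda)\|=0$. From \cite{DS} we keep the idea of cancelling the scalar coordinate by combining two powers of the resolvent; the use of the resolvent identity in \eqref{identity} comes from \cite{BS}. The examples below are those of \cite{DS}, up to minor changes, and go back to \cite{S2}.

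All spaces are complex and non-zero. The geometric definitions, and one lemma needed only for Theorem~\ref{codim}, are in Appendix~A. The table shows how our statements correspond to those in the arXiv version of \cite{DS}.
\begin{center}
\begin{tabular}{clll}
\textbf{Theorem}&\textbf{Space}&\textbf{Local maxima}&\textbf{Theorems in \cite{DS}}\\
\ref{main} & $X$ & impossible & 2.2\\
\ref{example2} & $\ell^2\oplus\C^2$ & occur & 2.3, 2.4\\
\ref{example1} & $\ell^1\oplus_\infty\C$ & occur & 3.1\\
\ref{codim} & $Y\oplus_N\C$ & impossible & 3.2, 3.3
\end{tabular}
\end{center}

\section{Main results}

After rescaling, complex strict convexity (Definition~\ref{convexity}) says that if $\|x+\alpha y\|\le\|x\|$ for all sufficiently small $\alpha\in\C$, then $y=0$.

\begin{theorem}\label{main}
Let $A$ be a closed densely defined operator with compact resolvent in a Banach space $X$, and assume that at least one of $X$, $X^*$ is complex strictly convex. If the bound $\|R(\lambda)\|\le M$ holds throughout an open set $\Omega\subset\rho(A)$, then it is strict at every point of $\Omega$.
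\end{theorem}

\begin{proof}
Suppose that equality holds at a point of $\Omega$, which we translate to $0$. Put $T=R(0)$. This operator is compact and injective, it has dense range, and $\|T\|=M>0$.

\emph{Part 1.} Choose $0<r<1/M$ so that the circle $\lambda=re^{it}$ lies in $\Omega$. On this circle $R(\lambda)=\sum_{k\ge0}\lambda^kT^{k+1}$ uniformly, and $2\re(\alpha/\lambda)=\alpha/\lambda+\overline{\alpha}\lambda/r^2$. Termwise integration gives
\begin{equation}\label{average}
T+\alpha T^2=\frac1{2\pi}\int_0^{2\pi}\Big(1+2\re\frac{\alpha}{\lambda}\Big)R(\lambda)\,dt .
\end{equation}
For $|\alpha|\le r/2$ the weight in brackets is non-negative and has mean $1$. Hence
\begin{equation}\label{disc}
\|T+\alpha T^2\|\le M,\qquad |\alpha|\le r/2 .
\end{equation}

\emph{Part 2.} By compactness there are unit vectors $u_n$ such that $Tu_n\to x$ with $\|x\|=M$. Applying \eqref{disc} to $u_n$ and letting $n\to\infty$, we get $\|x+\alpha Tx\|\le\|x\|$ for $|\alpha|\le r/2$. If $X$ is complex strictly convex, then $Tx=0$, which contradicts injectivity.

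If $X^*$ is complex strictly convex, take $f\in X^*$ with $\|f\|=1$ and $f(x)=M$. The functional $g=f\circ T$ has norm $M$, since $g(u_n)\to M$. By \eqref{disc},
\[
\|g+\alpha\, g\circ T\|=\|f\circ(T+\alpha T^2)\|\le\|g\|,\qquad |\alpha|\le r/2 .
\]
Thus the non-zero functional $g$ vanishes on the range of $T$, which contradicts density.
\end{proof}

The convexity assumption cannot be omitted. To see this, let $(e_k)_{k\in\Z}$ be the standard basis of $\ell^p(\Z)$, $p=1$ or $2$, and consider the shift
\begin{equation}\label{shift}
Te_k=w_ke_{k+1},\qquad w_0=1,\qquad 0<w_k\le\tfrac14\quad(k\ne0).
\end{equation}
It is injective and has dense range, so $A=T^{-1}$ is closed and densely defined. If $w_k=4^{-|k|}$, then $A$ is unbounded and has compact resolvent. If $w_k=\frac14$ for all $k\ne0$, then $A$ is bounded and invertible. Since $T$ has norm $1$ on $\ell^p$, the Neumann series gives
\begin{equation}\label{shiftres}
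R(\lambda)=(I-\lambda T)^{-1}T,\qquad \|(I-\lambda T)^{-1}\|_{\ell^p\to\ell^p}\le2,\qquad|\lambda|\le\tfrac12 .
\end{equation}

Following \cite{DS}, write $\Xfont$ for $\ell^2(\Z)$ with the norm
\[
\|x\|_*=|x_0|+\max\Big\{|x_1|,\Big(\sum_{k\ne0,1}|x_k|^2\Big)^{1/2}\Big\}.
\]
Each of $\|\cdot\|_*$, $\|\cdot\|_2$ is at most $\sqrt2$ times the other, and they agree when $x_0=x_1=0$. So $\Xfont$ is separable and reflexive, and has a Hilbert subspace of co-dimension two.

\begin{theorem}\label{example2}
For any weights as in \eqref{shift}, the operator $A$ in $\Xfont$ satisfies $\|R(\lambda)\|=1$ for $|\lambda|\le\frac12$. In particular this happens for an operator with compact resolvent and for a bounded invertible operator.
\end{theorem}

\begin{proof}
We have $R(\lambda)e_0=e_1+\lambda R(\lambda)e_1$. The last term is supported in $\{k\ge2\}$, and its $\ell^2$ norm is at most $\frac14$ by \eqref{shiftres}. Hence $\|R(\lambda)e_0\|_*=1=\|e_0\|_*$. If $z_0=0$, then $\|Tz\|_2\le\frac14\|z\|_2$, and so
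\[
\|R(\lambda)z\|_*\le\sqrt2\cdot2\cdot\tfrac14\,\|z\|_2\le\|z\|_* .
\]
Writing an arbitrary $x$ as $x_0e_0+z$, we obtain $\|R(\lambda)x\|_*\le|x_0|+\|z\|_*=\|x\|_*$.
\end{proof}

\section{Co-dimension one}

The same shifts give examples in co-dimension one if the Hilbert space is replaced by $\ell^1$, which is complex uniformly convex \cite{G1}. We identify $\ell^1\oplus_\infty\C$ with $\ell^1(\Z)$ under the norm $\|x\|=\max\{\sum_{k\ne1}|x_k|,\,|x_1|\}$.

\begin{theorem}\label{example1}
The conclusions of Theorem~\ref{example2} also hold in $\ell^1\oplus_\infty\C$.
\end{theorem}

\begin{proof}
Let $\|x\|\le1$, $z=(I-\lambda T)^{-1}x$ and $y=Tz=R(\lambda)x$. By \eqref{shiftres}, $\|z\|_1\le2\|x\|_1\le4$. Therefore
\[
\sum_{k\ne1}|y_k|=\sum_{k\ne0}w_k|z_k|\le1,\qquad
|y_1|=\Big|\sum_{j\ge0}\lambda^j(T^jx)_0\Big|\le\sum_{j\ge0}|x_{-j}|\le1 .
\]
Thus $\|y\|\le1$, and $y_1=1$ when $x=e_0$.
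\end{proof}

There are no such examples when both the subspace and its dual satisfy the appropriate convexity condition. Case (b) below includes all generators of $C_0$ semigroups, since these satisfy $\|R(\lambda)\|\le K/(\lambda-\omega)$ for some constants $K,\omega$ and all real $\lambda>\omega$ \cite[Theorem~II.3.8]{EN}.

\begin{theorem}\label{codim}
Let $N$ be an absolute normalized norm on $\C^2$, and let $A$ be a closed densely defined operator in $\Yfont=Y\oplus_N\C$. Assume one of the following:
\begin{enumerate}
\item[\rm(a)] $Y$ and $Y^*$ are complex strictly convex, and $A$ has compact resolvent;
\item[\rm(b)] $Y$ and $Y^*$ are complex uniformly convex, and $\inf_{\lambda\in\rho(A)}\|R(\lambda)\|=0$.
\end{enumerate}
If the bound $\|R(\lambda)\|\le M$ holds throughout an open set $\Omega\subset\rho(A)$, then it is strict at every point of $\Omega$.
\end{theorem}

\begin{proof}
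Suppose again that $0\in\Omega$ and $\|R(0)\|=M$.

\emph{Part 1.} If $N$ satisfies \eqref{monotone}, we work in $\Yfont$ with $S(\lambda)=R(\lambda)$. Otherwise $N^*$ satisfies \eqref{monotone}, and we work in $\Yfont^*=Y^*\oplus_{N^*}\C$ with $S(\lambda)=R(\lambda)^*$. Either way, $\|S(\lambda)\|=\|R(\lambda)\|$, and the Neumann series and the resolvent identity hold for $S$. The operator $T=S(0)$ is injective, because $R(0)$ is injective with dense range. In case (a) it is compact, by Schauder's theorem if it is an adjoint.

Choose $r$ as before and put $c=\frac12\min\{r,r^2\}$. For $|\alpha|+|\beta|\le c$ the weight $1+2\re(\alpha/\lambda+\beta/\lambda^2)$ is non-negative on $|\lambda|=r$ and has mean $1$. Averaging $S(\lambda)$ against it as in \eqref{average} gives
\begin{equation}\label{disc2}
\|T+\alpha T^2+\beta T^3\|\le M,\qquad|\alpha|+|\beta|\le c .
\end{equation}

\emph{Part 2.} For every bounded sequence $(h_n)$,
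\begin{equation}\label{cancel}
T^2h_n\to0\quad\Longrightarrow\quad Th_n\to0 .
\end{equation}
In case (a), the sequence $(Th_n)$ is relatively compact and all its limit points lie in $\ker T=\{0\}$. In case (b), two applications of $S(\lambda)=T+\lambda S(\lambda)T$ give
\begin{equation}\label{identity}
T=S(\lambda)-\lambda\big(I+\lambda S(\lambda)\big)T^2,\qquad\lambda\in\rho(A).
\end{equation}
So $\limsup\|Th_n\|\le\|S(\lambda)\|\sup\|h_n\|$, and we take the infimum over $\lambda$.

\emph{Part 3.} Take unit vectors $u_n$ such that $x_n=Tu_n$ satisfies $\|x_n\|\to M$. Choose $\alpha_n,\beta_n$ with $|\alpha_n|+|\beta_n|=c$ so that the scalar coordinate of
\[
v_n=T^2(\alpha_nu_n+\beta_nTu_n)=\alpha_nTx_n+\beta_nT^2x_n
\]
vanishes; this is one homogeneous linear equation in two unknowns. By \eqref{disc2}, $\|x_n+\zeta v_n\|\le M$ for $|\zeta|\le1$. Pass to a subsequence along which $\alpha_n\to\alpha$, $\beta_n\to\beta$ and, in case (a), $x_n$ and hence $v_n$ converge. By Lemma~\ref{flat} we may also assume that $v_n\to0$. Now \eqref{cancel} yields
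\[
\alpha x_n+\beta Tx_n\to0,\qquad|\alpha|+|\beta|=c .
\]
Here $\beta\ne0$, because $x_n\not\to0$. Also $\alpha\ne0$, because otherwise \eqref{cancel} with $h_n=u_n$ would give $x_n\to0$. Thus $Tx_n-\mu x_n\to0$ with $\mu=-\alpha/\beta\ne0$. For $\gamma=c|\mu|/\mu$, inequality \eqref{disc2} gives the contradiction
\[
M\ge\|x_n+\gamma Tx_n\|\longrightarrow(1+c|\mu|)M . \qedhere
\]
\end{proof}

\appendix
\section{Auxiliary facts on complex convexity}

\begin{definition}[see \cite{G1}]\label{convexity}
Consider pairs $y,z$ in a Banach space $Y$ such that $\|y+\zeta z\|\le1$ for all complex $|\zeta|\le1$. The space is complex strictly convex if, for such pairs, $\|y\|=1$ forces $z=0$. It is complex uniformly convex if, for sequences of such pairs, $\|y_n\|\to1$ forces $z_n\to0$.
\end{definition}

A norm $N$ on $\C^2$ is \emph{absolute} and \emph{normalized} if $N(a,b)=N(|a|,|b|)$ and $N(1,0)=N(0,1)=1$. Being even and convex in each real variable, it is non-decreasing in $|a|$ and $|b|$; in particular $N(a,b)\ge\max\{|a|,|b|\}$. We write $Y\oplus_N\C$ for $Y\oplus\C$ with the norm $\|(y,t)\|=N(\|y\|,|t|)$. These are the spaces denoted by $Y\oplus_\psi\C$ in \cite{DS}, where $\psi(t)=N(1-t,t)$.

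The supremum of $|f(y)+\tau t|$ over $\|y\|=a$, $|t|=b$ is $a\|f\|+b|\tau|$. Hence the dual of $Y\oplus_N\C$ is $Y^*\oplus_{N^*}\C$, where $N^*$ is the absolute normalized norm
\[
N^*(p,q)=\sup\{a|p|+b|q|:\ a,b\ge0,\ N(a,b)\le1\}.
\]
At least one of $N$, $N^*$ has the property
\begin{equation}\label{monotone}
N(a,1)>1\quad\text{for all }a>0 .
\end{equation}
Indeed, if $N(a,1)=1$ for some $a>0$, then $N^*(p,1)\ge ap+1>1$ for all $p>0$.

The following lemma is a one-sided variant of the criterion of Dowling and Turett \cite{DT} for complex convexity of a direct sum.

\begin{lemma}\label{flat}
Let $N$ satisfy \eqref{monotone}, and let $x_n=(y_n,t_n)$ and $v_n=(z_n,0)$ be vectors in $Y\oplus_N\C$ such that $\|x_n\|\to M$ and $\|x_n+\zeta v_n\|\le M$ for $|\zeta|\le1$. Assume either that $Y$ is complex strictly convex and both sequences converge, or that $Y$ is complex uniformly convex. Then a subsequence of $(v_n)$ tends to $0$.
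\end{lemma}

\begin{proof}
Put $s_n=\max_{|\zeta|\le1}\|y_n+\zeta z_n\|$. Then $\|y_n\|,\|z_n\|\le s_n$ and $N(s_n,|t_n|)\le M$. Along a subsequence, $\|y_n\|\to a$, $s_n\to s$ and $|t_n|\to b$, where $a\le s$ and $N(s,b)\le M=N(a,b)$. If $a<s$, then by convexity
\[
N(s,b)\le N(a,b)\le\Big(1-\frac as\Big)N(0,b)+\frac as\,N(s,b),
\]
whence $N(s,b)\le b$. This forces $b>0$ and $N(s/b,1)\le1$, contrary to \eqref{monotone}. So $a=s$.

If $s=0$, then $z_n\to0$. If $s>0$, then $\|y_n/s_n\|\to1$, and we apply Definition~\ref{convexity} to the pairs $y_n/s_n$, $z_n/s_n$ in the uniformly convex case, or to their limits in the strictly convex case. Again $z_n\to0$.
\end{proof}

\end{document}
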